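\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
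\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Si}{\Sigma}
\newcommand{\Mo}{\mathfrak{M}_0^{\bullet}}
\newcommand{\Mreg}{\mathfrak{M}_0^{\bullet\,\mathrm{reg}}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Nakajima varieties whose strata are orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all graded vector spaces $W$ for which the strata of the graded Nakajima variety $\Mo(W)$ are the orbits of the group $G_W$. The answer is a finite system of inequalities for an Euler form, valid in Dynkin type and more generally for bipartite graphs. It extends the theorem of Leclerc and Plamondon on repetitive algebras, together with its application to quantum loop algebras.
\end{abstract}

\maketitle

\tableofcontents

%--------------------------------------------------------------------------
\section{Introduction}

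Let $Q$ be a Dynkin quiver and $\g$ the corresponding simple Lie algebra. A standard module over the quantum loop algebra $U_q(L\g)$ is encoded by a graded vector space $W$, to which Nakajima \cite{N1,N2} attached an affine variety $\Mo(W)$ with a finite stratification. The intersection cohomology of the closures of the strata gives the composition multiplicities of the module. The group $G_W$ of graded automorphisms of $W$ acts on $\Mo(W)$ and preserves each stratum. We call $W$ \emph{orbital} if each stratum is a single orbit.

Several families of orbital spaces are known. In type $\bA$ there are those which give the graded nilpotent orbits of Ginzburg and Vasserot \cite{GV}; see also \cite{F}. Hernandez and Leclerc \cite{HL} found spaces $W$ for which the strata are the orbits of representations of $Q$. The main theorem of Leclerc and Plamondon \cite{LP} says that $W$ is orbital whenever it is supported at the positions of the projective modules in the Auslander--Reiten quiver of the repetitive algebra $\widehat{\bC Q}$. The results of Keller and Scherotzke \cite{KS2} extend this to repetitive algebras of iterated tilted algebras of Dynkin type. On the other hand, there are spaces which are not orbital, already in type $\bA_2$ \cite{LP}. For arbitrary $W$, the strata are the fibres of a functor to the derived category of $Q$ \cite{KS1}, but this does not say when they are orbits.

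In this paper we give a necessary and sufficient condition, with no hypothesis on $W$. The strata are labelled by dominant dimension vectors, on which there is an explicit bilinear form $\eu{-}{-}$. We prove that $W$ is orbital if and only if $G_W$ has finitely many orbits and $\eu{\gamma}{\delta}\ge 0$ for all dominant vectors $\gamma,\delta$ whose framings add up to at most $\dimv W$. We also show that the finiteness condition can be replaced by the positivity of the associated quadratic form on a finite set of vectors. The criterion then becomes purely numerical.

The answer depends on the dimensions of the components of $W$, and not only on its support. If one asks, as in \cite{LP}, that \emph{every} space supported on a given set $\Si$ be orbital, it is simpler: this happens exactly when $\eu{\gamma}{\delta}\ge0$ for all dominant vectors with framings supported on $\Si$. For instance, one may take for $\Si$ any set of indecomposable objects of the derived category with no non-zero morphisms between distinct members. The supports of \cite{HL,LP,KS2} are of this kind. Our proofs do not require $Q$ to be of Dynkin type.

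Here is the plan of the paper. In \S\ref{sec2} we recall the description of $\Mo(W)$ as a variety of modules, and we express the codimension of an orbit in its stratum as the dimension of an extension group. In \S\ref{sec3} we find generators for these groups (Proposition~\ref{prop:generators}) and bring them to a normal form (Lemma~\ref{lem:normal}). From this we deduce the classification of orbital spaces (Theorem~\ref{thm:main}) and the classification of supports (Theorem~\ref{thm:supports}). In \S\ref{sec4} we return to quantum loop algebras.

%--------------------------------------------------------------------------
\section{Nakajima varieties and bistable modules}\label{sec2}

\subsection{The framed repetition quiver}

All vector spaces and modules are finite-dimensional over $\bC$. Let $Q$ be a finite connected quiver with a height function $\varepsilon:Q_0\to\bZ$, so that $\varepsilon_j=\varepsilon_i-1$ for each arrow $i\to j$. Every Dynkin quiver has a height function, and so does a suitable orientation of any bipartite graph. Let $h$ be the Coxeter number if $Q$ is Dynkin, and put $h=\infty$ otherwise.

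The quiver $\widehat\Gamma$ has vertex set $Q_0\times\bZ$. For $u=(i,n)$ we call $|u|=n$ the \emph{height} of $u$, and we put $\tau u=(i,n-2)$. We call $u$ \emph{inner} if $n-\varepsilon_i$ is even and \emph{frozen} otherwise. There is a vertical arrow $(i,n)\to(i,n-1)$ at every vertex. If $(i,n)$ is inner, there is also an arrow $(i,n)\to(j,n-1)$ for each edge between $i$ and $j$. For an arrow $a:s(a)\to t(a)$, let $\bar a:t(a)\to\tau s(a)$ be the arrow which is vertical if $a$ is, and is attached to the same edge as $a$ otherwise. The map $a\mapsto\bar a$ permutes the arrows, and its square is the shift $\tau$.

Let $\Lambda$ be the quotient of $\bC\widehat\Gamma$ by the relations
\[
\sum_{s(a)=u}\bar a\,a=0\qquad(u\text{ inner}).
\]
This is the algebra of \cite{LP}. The signs which appear there are removed by changing the signs of some arrows, one edge of $Q$ at a time.

For a frozen vertex $x=(i,n)$, put $x^\pm=(i,n\pm1)$. A $\Lambda$-module $X$ gives a complex
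\begin{equation}\label{eq:mesh}
X_{x^+}\xrightarrow{\ \varphi_x\ }\bigoplus_{s(a)=x^+}X_{t(a)}\xrightarrow{\ \psi_x\ }X_{x^-}.
\end{equation}
An arrow with inner source occurs in exactly one $\varphi_x$, and an arrow with inner target occurs in exactly one $\psi_x$. The module $X$ is \emph{stable} if all $\varphi_x$ are injective, \emph{costable} if all $\psi_x$ are surjective, and \emph{bistable} if it is both. These properties are preserved by extensions.

The \emph{framing} of a dimension vector $\gamma$ on $\widehat\Gamma$ is its restriction to the frozen vertices. We call $\gamma$ \emph{dominant} if
\[
m_x(\gamma):=\sum_{s(a)=x^+}\gamma_{t(a)}-\gamma_{x^+}-\gamma_{x^-}\ \ge\ 0
\]
for all frozen $x$. Bistable modules have dominant dimension vectors. The highest and the lowest vertices in the support of a non-zero dominant vector are frozen, and $\gamma_{x^-}$ is bounded in terms of the entries of height $|x|$. Hence there are only finitely many dominant vectors with a given framing.

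\subsection{The stratification}

Let $V$ and $W$ be vector spaces graded by the inner and by the frozen vertices, respectively. Put $w=\dimv W$ and $\gamma=\dimv(V\oplus W)$. The groups $G_V$ and $G_W$ of graded automorphisms act on the variety $\rep_\gamma(\Lambda)$ of module structures on $V\oplus W$. Let $Z_\gamma$ be its open subset of bistable modules. Nakajima's variety $\Mo(W)$ is the union over $V$ of the affine quotients $\rep_\gamma(\Lambda)/\!\!/G_V$. It is stratified by the sets $\Mreg(V,W)$ of closed free $G_V$-orbits.

Let $S=\bigoplus e_x\Lambda e_y$, where $x$ and $y$ run over the frozen vertices. The next statement is due to Leclerc and Plamondon \cite[Theorem 2.4]{LP} and to Keller and Scherotzke \cite[\S2]{KS1}.

\begin{theorem}\label{thm:recall}
\begin{enumerate}
\item[(i)] Restriction to the frozen vertices is an equivalence from the category of bistable $\Lambda$-modules to the category of $S$-modules. We denote a quasi-inverse by $M\mapsto\widetilde M$, and we put $[M]=\dimv\widetilde M$.
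\item[(ii)] There is a $G_W$-equivariant isomorphism of varieties $\Mo(W)\cong\rep_w(S)$. It identifies $\Mreg(V,W)=Z_\gamma/G_V$ with the set of modules $M$ such that $[M]=\gamma$.
\end{enumerate}
\end{theorem}

Thus $W$ is orbital if and only if the $S$-modules $M$ of dimension vector $w$ are determined up to isomorphism by $[M]$. The module $\widetilde M$ is called the intermediate extension of $M$.

Happel's embedding \cite{H} of the mesh category into $D^b(\bC Q)$ attaches an indecomposable object to each inner vertex. For $x$ frozen, let $H_x$ be the object attached to $x^-$. As in \cite{LP} we take the embedding to be contravariant. So $\Hom(H_x,H_y)$ is the space of paths from $y^-$ to $x^-$ through inner vertices, modulo the mesh relations, and $H_{\tau x}$ is the Auslander--Reiten translate of $H_x$. We write
\[
x\prec y\quad\text{if}\quad x\ne y\ \text{ and }\ \Hom(H_x,H_y)\neq0.
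\]
This relation need not be transitive. It implies $0<|y|-|x|\le h-2$. In the Dynkin case, the suspension $[1]$ raises heights by $h$.

\begin{theorem}[{\cite[Theorem 2.4]{KS1}}]\label{thm:KS}
The algebra $S$ is given by a quiver $\Delta$ on the frozen vertices, with $\dim\Hom(H_y,H_x[1])$ arrows and $\dim\Hom(H_y,H_x[2])$ minimal relations from $y$ to $x$. There are no relations if $Q$ is not Dynkin.
\end{theorem}

For a finite set $\Si$ of frozen vertices, let $B_\Si$ be the quotient of $S$ by the ideal generated by the $e_x$ with $x\notin\Si$. It is a finite-dimensional algebra, whose quiver is the full subquiver $\Delta_\Si$ of $\Delta$. We use Theorem~\ref{thm:KS} through the following consequences, the first of which comes from Serre duality.
\begin{enumerate}
\item[(S1)] There are $\dim\Hom(H_x,H_y)$ arrows $y\to\tau x$ in $\Delta$. In particular, an arrow lowers the height by at least $2$ and at most $h$.
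\item[(S2)] If $|y|-|x|\le h$, the paths from $y$ to $x$ in $\Delta_\Si$ are linearly independent in $B_\Si$.
\end{enumerate}

\subsection{The Euler form}

For finitely supported vectors on $\widehat\Gamma$, define
\begin{equation}\label{eq:euler}
\eu{\gamma}{\delta}=\sum_u\gamma_u\delta_u-\sum_a\gamma_{s(a)}\delta_{t(a)}+\sum_{u\ \mathrm{inner}}\gamma_u\delta_{\tau u}.
\end{equation}
For $\Lambda$-modules $X$ and $Y$, the number $\eu{\dimv X}{\dimv Y}$ is the Euler characteristic of the complex $C^\bullet(X,Y)$:
\[
\bigoplus_u\Hom(X_u,Y_u)\xrightarrow{d^0}\bigoplus_a\Hom(X_{s(a)},Y_{t(a)})\xrightarrow{d^1}\bigoplus_{u\ \mathrm{inner}}\Hom(X_u,Y_{\tau u}).
\]
Here $(d^0f)_a=Y_af_{s(a)}-f_{t(a)}X_a$ and $(d^1\xi)_u=\mu(\xi)_u$, where for any vertex $u$, inner or frozen, we put
\[
\mu(\xi)_u=\sum_{s(a)=u}\big(Y_{\bar a}\,\xi_a+\xi_{\bar a}\,X_a\big).
\]
A cocycle $\xi\in C^1(X,Y)$ defines a module $E_\xi=Y\oplus X$, on which $a$ acts by $\left(\begin{smallmatrix}Y_a&\xi_a\\0&X_a\end{smallmatrix}\right)$. This identifies the cohomology in degree $1$ with $\Ext^1_\Lambda(X,Y)$. The cohomology in degree $0$ is $\Hom_\Lambda(X,Y)$.

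The next two lemmas are essentially known; see \cite{N1,Q} and \cite[Lemma 4.15]{KS1}. We give short proofs.

\begin{lemma}\label{lem:surj}
If $Y$ is costable, then $d^1$ is surjective.
\end{lemma}

\begin{proof}
We have $(d^1\xi)_{x^+}=\psi_x^Y\xi'+\xi''\varphi_x^X$. Here $\xi'$ collects the components of $\xi$ on the arrows starting at $x^+$, and $\xi''$ only involves arrows starting at height $|x|$. As $\psi^Y_x$ is onto, any equation $d^1\xi=\zeta$ can be solved by choosing the maps $\xi'$ in order of increasing height.
\end{proof}

\begin{lemma}\label{lem:strata}
If $\gamma$ is dominant, then $Z_\gamma$ is non-empty, smooth and irreducible. The $G_V\times G_W$-orbit of $X\in Z_\gamma$ has codimension $\dim\Ext^1_\Lambda(X,X)$.
\end{lemma}

\begin{proof}
Choose the linear maps of a module in order of decreasing height of their targets. At each step we choose arbitrary maps into frozen vertices, and maps $\Coker\varphi_x\to X_{x^-}$ for which $\varphi_x$ is already known. By dominance the latter can be chosen surjective, so costable modules exist. By Lemma~\ref{lem:surj} they form a smooth variety with tangent spaces $\Ker d^1$. The tangent space to an orbit is $\im d^0$, which gives the last assertion.

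Let $X$ be a costable module near which all $\varphi_x$ have constant rank. Suppose that some $\varphi_x$ is not injective, so that $X$ has a simple submodule $U$ at $x^+$. Then $C^\bullet(U,X)$ is the complex \eqref{eq:mesh}, and
\[
\dim\Ext_\Lambda^1(U,X)=m_x(\gamma)+\dim\Ker\varphi_x>0.
\]
The restriction $\Ext_\Lambda^1(X,X)\to\Ext_\Lambda^1(U,X)$ is surjective, by Lemma~\ref{lem:surj} for the pair $(X/U,X)$. But it is zero, because the derivative of the constant rank map $\varphi_x$ in any tangent direction sends $\Ker\varphi_x$ into $\im\varphi_x$. This contradiction shows that $X$ is bistable.

Finally, $\Coker\varphi_x$ has constant dimension when $\varphi_x$ is injective. The construction above therefore obtains $Z_\gamma$ from a point by alternately taking the total space of a vector bundle and passing to an open subset. So $Z_\gamma$ is irreducible.
\end{proof}

In particular, the dominant vectors are exactly the vectors $[M]$. For $S$-modules $M$ and $N$, put
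\[
F(M,N)=\Ext^1_\Lambda(\widetilde M,\widetilde N).
\]
By Theorem~\ref{thm:recall}(i), an extension of bistable modules splits as soon as its restriction splits. So on $B_\Si$-modules, $F$ is an additive subfunctor of $\Ext^1_{B_\Si}$. By Lemma~\ref{lem:surj},
\begin{equation}\label{eq:homF}
\eu{[M]}{[N]}=\dim\Hom_S(M,N)-\dim F(M,N).
\end{equation}

\begin{corollary}\label{cor:rigid}
The $G_W$-orbit of $M\in\Mo(W)$ has codimension $\dim F(M,M)$ in its stratum. The space $W$ is orbital if and only if $F(M,M)=0$ for all $S$-modules $M$ with $\dimv M\le w$.
\end{corollary}

\begin{proof}
This follows from Lemma~\ref{lem:strata}. Indeed, an irreducible variety has at most one open orbit, and a module with $\dimv M\le w$ is a direct summand of a module of dimension vector $w$.
\end{proof}

%--------------------------------------------------------------------------
\section{Strata which are orbits}\label{sec3}

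Throughout this section, $\Si$ is a finite set of frozen vertices and $B=B_\Si$. For $x\in\Si$, let $P_x$ and $I_x$ be the indecomposable projective and injective $B$-modules at $x$.

\subsection{Generators of the extension groups}

\begin{proposition}\label{prop:generators}
For all $B$-modules $M$ and $N$, the space $F(M,N)$ is spanned by the images of the maps $F(I_x,P_y)\to F(M,N)$ induced by morphisms $M\to I_x$ and $P_y\to N$, where $x\prec y$ in $\Si$. Moreover,
\begin{equation}\label{eq:bound}
\dim F(M,N)\le\sum_{x\prec y}\dim\Hom(H_x,H_y)\cdot\dim M_x\cdot\dim N_y.
\end{equation}
\end{proposition}

\begin{proof}
For $\Lambda$-modules $X$ and $Y$, let $C^\bullet_{\mathrm{in}}(X,Y)$ be the subcomplex of $C^\bullet(X,Y)$ obtained by keeping only the inner vertices in degree $0$. Its middle cohomology $T(X,Y)$ maps onto $\Ext^1_\Lambda(X,Y)$. Let $X^\tau$ be the shifted module, with $X^\tau_{\tau u}=X_u$ and $X^\tau_{\tau a}=X_a$. The formula
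\[
(\xi,\eta)=\sum_a(-1)^{|s(a)|}\tr(\eta_{\bar a}\,\xi_a)
\]
defines a perfect pairing between $C^1(X,Y)$ and $C^1(Y,X^\tau)$. For $f\in C^0(X,Y)$ and $g\in C^0(Y,X^\tau)$, expanding and reindexing half of the terms by $a\mapsto\bar a$ gives
\begin{align}
(d^0f,\eta)&=\sum_u(-1)^{|u|}\tr\big(\mu(\eta)_u\,f_u\big),\label{eq:adj}\\
(\xi,d^0g)&=-\sum_u(-1)^{|u|}\tr\big(g_{\tau u}\,\mu(\xi)_u\big).\notag
\end{align}
Hence the complexes $C^\bullet_{\mathrm{in}}(X,Y)$ and $C^\bullet_{\mathrm{in}}(Y,X^\tau)$ are dual to each other, and
\begin{equation}\label{eq:duality}
T(X,Y)\cong T(Y,X^\tau)^*,
\end{equation}
naturally in $X$ and $Y$.

Now take $X=\widetilde M$ and $Y=\widetilde N$. Let $\eta\in C^1(Y,X^\tau)$ be a cocycle. For an arrow $p:y\to\tau x$ of $\Delta$, regarded as an element of $S$, let
\[
\eta_p:N_y\longrightarrow X^\tau_{\tau x}=M_x
\]
be the off-diagonal block of the action of $p$ on $E_\eta$. It depends linearly on $\eta$, and only on the class of $\eta$ in $T(Y,X^\tau)$.

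Suppose that all $\eta_p$ vanish. Since the arrows of $\Delta$ generate $S$, the inclusion of $N$ in the frozen part of $E_\eta$ is $S$-linear. As $E_\eta$ is bistable, Theorem~\ref{thm:recall}(i) extends this inclusion to a section of $E_\eta\to Y$. The component $g:Y\to X^\tau$ of this section vanishes at the frozen vertices, and $\eta=-d^0g$. So the class of $\eta$ in $T(Y,X^\tau)$ is zero.

It follows that the linear forms $\eta\mapsto\alpha(\eta_p\,b)$, with $\alpha\in M_x^*$ and $b\in N_y$, span $T(Y,X^\tau)^*$. Through \eqref{eq:duality} they give elements $\xi_p(\alpha,b)$ which span $F(M,N)$. These are bilinear in $(\alpha,b)$, and natural in $M$ and $N$. Since $M_x^*=\Hom_B(M,I_x)$ and $N_y=\Hom_B(P_y,N)$, the element $\xi_p(\alpha,b)$ comes from $F(I_x,P_y)$.

By (S1), there are $\dim\Hom(H_x,H_y)$ arrows $p$ for given $x$ and $y$. It remains to show that the case $x=y$ contributes nothing. In that case we may take $p=\bar aa$, where $a$ is the only arrow of $\widehat\Gamma$ starting at $y$. Then $\eta_p=\mu(\eta)_y$. By \eqref{eq:adj}, $\xi_p(\alpha,b)$ is represented by $\pm d^0f$, where $f$ is the map $b\otimes\alpha:M_y\to N_y$. So it is zero in $F(M,N)$.
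\end{proof}

\begin{remark}
For $X=Y$, the pairing above is a graded piece of Nakajima's symplectic form, and the $\xi_p(\alpha,b)$ come from Hamiltonian vector fields of matrix coefficients of paths. The use of such vector fields to span the tangent spaces of quiver varieties goes back to Ginzburg \cite{G} and to Bocklandt and Le Bruyn \cite{BL}.
\end{remark}

Call a set of frozen vertices \emph{orthogonal} if it contains no pair $x\prec y$. Proposition~\ref{prop:generators} and Corollary~\ref{cor:rigid} give the following.

\begin{corollary}\label{cor:orthogonal}
Every space $W$ with orthogonal support is orbital.
\end{corollary}

\begin{remark}
Let $A$ be an iterated tilted algebra of Dynkin type, for example $A=\bC Q$. The stable category of the repetitive algebra $\widehat A$ is equivalent to $D^b(\bC Q)$ \cite{H}. If $x$ is the position of an indecomposable projective $\widehat A$-module $P$, then $H_x$ corresponds to $\rad P$, the syzygy of the simple top of $P$. Distinct simple modules have no non-zero morphisms between them, so these positions form an orthogonal set. Thus Corollary~\ref{cor:orthogonal} already gives the equality of strata and orbits in the situations of \cite{HL,LP,KS2}.
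\end{remark}

\subsection{A normal form}\label{sec:normal}

Let $W$ have dimension vector $w$ and support exactly $\Si$. Put
\[
\Si_1=\{x\in\Si\mid w_x=1\}.
\]
A $B$-module is \emph{thin} if all its components have dimension at most $1$, and it is a \emph{brick} if its endomorphism algebra is $\bC$. In this subsection we assume the following.
\begin{enumerate}
\item[(H1)] There are only finitely many thin bricks over $B$, up to isomorphism.
\item[(H2)] If $K$ and $L$ are thin, $\dimv K+\dimv L\le w$ and $\Hom_B(K,L)=0$, then $F(K,L)=0$.
\end{enumerate}

\begin{lemma}\label{lem:thin}
All $P_y$ and $I_x$ are thin. If $|y|-|x|\le h$, there is at most one path from $y$ to $x$ in $\Delta_\Si$. In particular, this holds if $x\prec y$ or if there is an arrow $y\to x$.
\end{lemma}

\begin{proof}
Suppose that $\dim e_xBe_y\ge2$, with $|y|-|x|$ minimal. Divide $P_y$ by a hyperplane of $e_xBe_y$ and by all its components at vertices $z\ne x$ with $|z|\le|x|$. The quotient is thin, by minimality. It is a brick, since it is generated by its one-dimensional component at $y$. Its annihilator determines the hyperplane, and this contradicts (H1). The other assertions follow from (S1) and (S2).
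\end{proof}

We represent a class in $F(M,N)\subset\Ext^1_B(M,N)$ by a family $\xi$ of linear maps $\xi_p:M_u\to N_z$, indexed by the arrows $p:u\to z$ of $\Delta_\Si$. Two families represent the same class if and only if they differ by some $\partial f$, where $f=(f_u:M_u\to N_u)_{u\in\Si}$ and
\[
(\partial f)_p=N_pf_u-f_zM_p.
\]

\begin{lemma}\label{lem:normal}
Let $x\prec y$ in $\Si$, and put $I=I_x$ and $P=P_y$. Every class in $F(I,P)$ has a representative $\xi$ such that, for each arrow $p:u\to z$ with $\xi_p\ne0$, either
\begin{itemize}
\item $u\in\Si_1$ and $\xi_p=P_p\circ g$ for a linear map $g:I_u\to P_u$, or
\item $z\in\Si_1$ and $\xi_p=g\circ I_p$ for a linear map $g:I_z\to P_z$.
\end{itemize}
\end{lemma}

\begin{proof}
If there is no path from $y$ to $x$, then $I$ and $P$ are thin with disjoint supports, and $F(I,P)=0$ by (H2). Otherwise there is a unique path
\[
y=y_0\longrightarrow y_1\longrightarrow\cdots\longrightarrow y_k=x,
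\]
which we call the \emph{spine}. It is non-zero in $B$ by (S2), so its vertices form the set $\supp I\cap\supp P$. A non-zero morphism $P\to I$ is bijective at each $y_l$. Let $g_l:I_{y_l}\to P_{y_l}$ be the inverse maps. On the arrow $p:y_l\to y_{l+1}$ we then have
\begin{equation}\label{eq:spine}
\partial\Big(\sum_r c_rg_r\Big)_p=(c_l-c_{l+1})\,P_p\,g_l.
\end{equation}

For $u\in\supp I$, let $i(u)$ be the smallest $i$ such that some path from $u$ to $y_i$ acts non-trivially on $I$. For $z\in\supp P$, let $j(z)$ be the largest $j$ such that some path from $y_j$ to $z$ acts non-trivially on $P$. Paths of length zero are allowed, so that $i(y_l)=j(y_l)=l$. Let $K_i$ be the largest submodule of $I$ vanishing at $y_{i-1}$, with $K_0=I$. Let $L_j$ be the largest quotient of $P$ vanishing at $y_{j+1}$, with $L_k=P$. These modules are thin, and
\[
\supp K_i=\{u\mid i(u)\ge i\},\qquad\supp L_j=\{z\mid j(z)\le j\}.
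\]
Their supports meet in $\{y_l\mid i\le l\le j\}$. Let $\xi$ represent a class in $F(I,P)$. The image of this class in $F(K_i,L_j)$ is represented by the components of $\xi$ on the arrows from $\supp K_i$ to $\supp L_j$.

A \emph{side arrow at $y_l$} is an arrow $p:y_l\to z$ with $P_p\ne0$, or an arrow $p:u\to y_l$ with $I_p\ne0$, whose other end is not on the spine. By Lemma~\ref{lem:thin}, no other path is parallel to $p$. Hence $j(z)=l$ in the first case, and $i(u)=l$ in the second.

\smallskip
\emph{Step 1. Every representative $\xi$ vanishes off the spine and the side arrows.}
Let $p:u\to z$ be an arrow with $u\in\supp I$ and $z\in\supp P$. Put $i=i(u)$ and $j=j(z)$. If $i>j$, then $K_i$ and $L_j$ have disjoint supports. For this pair $\partial=0$, and $F(K_i,L_j)=0$ by (H2). So $\xi_p=0$.

If $i\le j$, concatenate a path from $u$ to $y_i$ acting non-trivially on $I$, the part of the spine from $y_i$ to $y_j$, and a path from $y_j$ to $z$ acting non-trivially on $P$. By Lemma~\ref{lem:thin}, the result is $p$. So one of the three pieces is $p$ and the other two are trivial. Hence $p$ belongs to the spine or is a side arrow.

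\smallskip
\emph{Step 2. Clearing the spine.} By \eqref{eq:spine}, after subtracting a suitable $\partial(\sum c_rg_r)$ we may assume that $\xi$ vanishes on the spine.

\smallskip
\emph{Step 3. Clearing the side arrows at vertices outside $\Si_1$.}
Call $y_i,\dots,y_j$ a \emph{block} if it is a maximal sequence of consecutive vertices of the spine which are not in $\Si_1$. Consider a block with at least one side arrow, and put $g=g_i+\dots+g_j$. Since $w\ge2$ on the block, we have
\[
\dimv K_i+\dimv L_j\le w.
\]
A graded linear map $f:K_i\to L_j$ is a combination of $g_i,\dots,g_j$. By \eqref{eq:spine}, if $\partial f$ vanishes on the spine arrows inside the block, then $f$ is a multiple of $g$. On each side arrow at a vertex of the block, $\partial g$ is non-zero, and its value is the same for the pair $(K_i,L_j)$ as for the pair $(I,P)$.

These two facts show that $\Hom_B(K_i,L_j)=0$. Hence $F(K_i,L_j)=0$ by (H2), and the image of $\xi$ is of the form $\partial f$. As $\xi$ vanishes on the spine arrows inside the block, $f=cg$ for a scalar $c$. Return to the pair $(I,P)$, and replace $\xi$ by $\xi-c\,\partial g$. The new representative vanishes on all side arrows at the block. The only other components which may have changed are those on $y_{i-1}\to y_i$ and $y_j\to y_{j+1}$, when these arrows exist, and $y_{i-1}$ and $y_{j+1}$ lie in $\Si_1$. We can therefore treat the blocks one after another.

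\smallskip
At the end, $\xi$ is supported on the side arrows at vertices of $\Si_1$ and on the spine arrows with an end in $\Si_1$. Such an arrow $p$ either starts in $\Si_1$ and has $P_p$ invertible, or ends in $\Si_1$ and has $I_p$ invertible. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $M$ and $N$ be $B$-modules.
\begin{enumerate}
\item[(i)] If $\supp M\cap\supp N\cap\Si_1=\emptyset$, then $F(M,N)=0$. There is no restriction here on the dimensions of $M$ and $N$.
\item[(ii)] If $\dimv M\le w$, then every class in $F(M,M)$ is represented by a family $(\lambda_pM_p)_p$ with $\lambda_p\in\bC$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:generators}, $F(M,N)$ is spanned by the classes of the families $(\beta_z\xi_p\alpha_u)_p$, where $\alpha:M\to I_x$ and $\beta:P_y\to N$ are morphisms and $\xi$ is as in Lemma~\ref{lem:normal}. Each non-zero component of such a family has the form
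\[
N_p\circ(\beta_u\,g\,\alpha_u)\ \text{ with }u\in\Si_1,\qquad\text{or}\qquad(\beta_z\,g\,\alpha_z)\circ M_p\ \text{ with }z\in\Si_1.
\]
The map in parentheses is zero in case (i), and is a scalar in case (ii).
\end{proof}

Let $\cD$ be the finite set of dominant vectors with framing at most $w$, and let $\cD_0\subset\cD$ consist of those which vanish on $\Si_1$. We say that $\delta\in\cD_0$ is a \emph{projection} of $\gamma\in\cD$ if
\[
\eu{\gamma-\delta}{\nu}=0\quad\text{for all }\nu\in\cD_0.
\]
These definitions make sense without (H1) and (H2).

\begin{lemma}\label{lem:projection}
Let $\dimv M\le w$, and let $J\subset\End_B(M)$ be the ideal of endomorphisms which vanish at all vertices of $\Si_1$. Then $\gamma=[M]$ has a projection, and every projection $\delta$ of $\gamma$ satisfies
\[
\eu{\gamma-\delta}{\gamma-\delta}=\dim\big(\End_B(M)/J\big)-\dim F(M,M).
\]
\end{lemma}

\begin{proof}
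By Proposition~\ref{prop:vanishing}(i) and \eqref{eq:homF}, the Euler form of two $B$-modules is the dimension of their space of morphisms as soon as one of them vanishes on $\Si_1$. Let $M'$ be the largest quotient and $M''$ the largest submodule of $M$ vanishing on $\Si_1$. If $N$ vanishes on $\Si_1$, then $\Hom_B(M,N)=\Hom_B(M',N)$. So $[M']$ is a projection of $\gamma$.

Let $\delta=[N]$ be any projection. We have $\Hom_B(N,M)=\Hom_B(N,M'')$ and $\Hom_B(M,M'')=J$. Therefore
\[
\eu{\delta}{\gamma}=\eu{\delta}{[M'']}=\eu{\gamma}{[M'']}=\dim J.
\]
Since $\eu{\gamma-\delta}{\delta}=0$, we get $\eu{\gamma-\delta}{\gamma-\delta}=\eu{\gamma}{\gamma}-\dim J$, and we conclude by \eqref{eq:homF}.
\end{proof}

\subsection{The classification of orbital spaces}

We no longer assume (H1) and (H2).

\begin{theorem}\label{thm:main}
Let $W$ be any space graded by the frozen vertices, and define $\cD$ and $\cD_0$ as above. Consider the inequalities
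\begin{enumerate}
\item[(E1)] $\eu{\gamma}{\gamma}>0$ for all non-zero $\gamma\in\cD$;
\item[(E2)] $\eu{\gamma}{\delta}\ge0$ for all $\gamma,\delta\in\cD$ such that $\gamma+\delta\in\cD$;
\item[(E3)] $\eu{\gamma-\delta}{\gamma-\delta}>0$ for all $\gamma\in\cD\setminus\cD_0$ and all projections $\delta$ of $\gamma$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] the strata of $\Mo(W)$ are the $G_W$-orbits;
\item[(ii)] $G_W$ has finitely many orbits in $\Mo(W)$, and {\rm(E2)} holds;
\item[(iii)] {\rm(E1)}, {\rm(E2)} and {\rm(E3)} hold.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, it is enough to require {\rm(E2)} for vectors $\gamma,\delta$ whose framings have entries at most $1$.
\end{theorem}

\begin{proof}
Let $\Si$ be the support of $W$. We use (E2) only through (H2), which follows from the restricted form of (E2) by \eqref{eq:homF}. This will give the last assertion.

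Assume (i). There are finitely many strata, and hence finitely many orbits. If $[M]+[N]\in\cD$, then Corollary~\ref{cor:rigid} applied to $M\oplus N$ gives $F(M,N)=0$. So (E2) follows from \eqref{eq:homF}, and (ii) holds.

Assume (ii). Adding semisimple summands and using the Krull--Schmidt theorem, we see that there are finitely many isomorphism classes of modules of dimension vector at most $w$. In particular (H1) holds, so the results of \S\ref{sec:normal} apply. Moreover, $Z_\gamma$ has an open orbit for each $\gamma\in\cD$. Thus $\gamma=[M]$ for some $M$ with $F(M,M)=0$. Now \eqref{eq:homF} gives (E1). If $\gamma\notin\cD_0$, then the identity of $M$ is not in $J$, and Lemma~\ref{lem:projection} gives (E3).

Assume (iii). If $M$ is a brick with $\dimv M\le w$, then (E1) and \eqref{eq:homF} force $F(M,M)=0$. Its orbit is then the unique open orbit of its stratum, so $M$ is determined by $[M]$. As $\cD$ is finite, (H1) holds, and the results of \S\ref{sec:normal} apply again.

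By Corollary~\ref{cor:rigid}, we have to prove that $F(M,M)=0$ whenever $\dimv M\le w$. Decompose $M$ into indecomposable summands. A vertex of $\Si_1$ lies in the support of at most one of them. So by Proposition~\ref{prop:vanishing}(i), we may assume that $M$ is indecomposable and does not vanish on $\Si_1$. Every endomorphism of $M$ is then the sum of a scalar and a nilpotent endomorphism, and a nilpotent endomorphism vanishes on each one-dimensional component. Hence $\End_B(M)/J=\bC$. By Lemma~\ref{lem:projection}, $\gamma=[M]$ has a projection $\delta$, and (E3) gives
\[
0<\eu{\gamma-\delta}{\gamma-\delta}=1-\dim F(M,M).
\]
Thus $F(M,M)=0$, and (i) holds.
\end{proof}

Outside Dynkin type, the criterion takes a simpler form.

\begin{corollary}\label{cor:forest}
Let $\Si$ be the support of $W$.
\begin{enumerate}
\item[(i)] If the underlying graph of $\Delta_\Si$ is a forest, then $W$ is orbital if and only if {\rm(E2)} holds.
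\item[(ii)] If $Q$ is not Dynkin, then $W$ is orbital if and only if this graph is a forest and {\rm(E2)} holds.
\end{enumerate}
In both cases the answer depends only on the numbers $\min(w_x,2)$.
\end{corollary}

\begin{proof}
A forest has finitely many thin representations, so (H1) holds. The restricted form of (E2) gives (H2), and it depends only on the numbers $\min(w_x,2)$. Given scalars $\lambda_p$ on the arrows of a forest, there are scalars $c_u$ such that $\lambda_p=c_u-c_z$ for each arrow $p:u\to z$. So the classes in Proposition~\ref{prop:vanishing}(ii) are zero. With Corollary~\ref{cor:rigid} and Theorem~\ref{thm:main}, this proves (i). If $Q$ is not Dynkin, then $B=\bC\Delta_\Si$. An unoriented cycle in $\Delta_\Si$ then gives infinitely many thin modules, and hence infinitely many orbits. This proves (ii).
\end{proof}

\begin{remark}
Condition (E1) is the analogue of the Tits form condition in Gabriel's theorem. Condition (E3) is empty if no component of $W$ has dimension $1$, and it coincides with (E1) if all components have dimension at most $1$. We do not know whether it always follows from (E1) and (E2). Note also that the theorem concerns all strata of $\Mo(W)$ at once. When $W$ is not orbital, it does not decide which individual strata are orbits, although \eqref{eq:bound} bounds the codimension of the orbits in them.
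\end{remark}

\subsection{The classification of supports}

The theorem of \cite{LP} applies to all spaces supported on a fixed set. We now determine all the sets for which such a statement is true. Since $W$ has finite support, it is enough to consider finite sets.

\begin{theorem}\label{thm:supports}
For a finite set $\Si$ of frozen vertices, the following are equivalent:
\begin{enumerate}
\item[(i)] every space $W$ with support in $\Si$ is orbital;
\item[(ii)] the space $W=\bigoplus_{x\in\Si}\bC^2$ is orbital;
\item[(iii)] $\eu{\gamma}{\delta}\ge0$ for all dominant vectors $\gamma,\delta$ with framings supported on $\Si$;
\item[(iv)] $\eu{[I_x]}{[P_y]}\ge0$ for all $x\prec y$ in $\Si$.
\end{enumerate}
In this case $B_\Si$ is of finite representation type.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then (H1) and (H2) hold for this space $W$, by Theorem~\ref{thm:main}, and $\Si_1=\emptyset$. By Proposition~\ref{prop:vanishing}(i), $F$ vanishes on all pairs of $B$-modules. This gives (iii), of which (iv) is a special case.

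Assume (iv). By Proposition~\ref{prop:generators} and Corollary~\ref{cor:rigid}, to obtain (i) it suffices to show that $F(I_x,P_y)=0$ for $x\prec y$. If $\Hom_B(I_x,P_y)=0$, this follows from \eqref{eq:homF}. Otherwise let $f:I_x\to P_y$ be non-zero, and put
\[
\Si'=\{z\in\Si\ :\ |x|\le|z|\le|y|\}.
\]
By (S2), the algebra $B_{\Si'}$ is the path algebra of $\Delta_{\Si'}$. Any path of $\Delta_\Si$ with both ends in $\Si'$ stays in $\Si'$, and the supports of $I_x$ and $P_y$ meet only in $\Si'$. So $f$ restricts to a non-zero morphism from an indecomposable injective to an indecomposable projective module over a hereditary algebra. Its image is both injective and projective, so this restriction is an isomorphism. In particular, $f$ is bijective at $y$ and at $x$. The first fact makes $f$ surjective, and the second makes it injective. Thus $I_x$ is projective over $B$, and $F(I_x,P_y)\subset\Ext^1_B(I_x,P_y)=0$.

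Finally, under (i), the map $M\mapsto[M]$ identifies the monoid of isomorphism classes of $B$-modules with the monoid of dominant vectors with framing supported on $\Si$. These vectors live on a fixed finite set of vertices, and they are the lattice points of a rational polyhedral cone. By Gordan's lemma the monoid is finitely generated. So there are finitely many indecomposable modules.
\end{proof}

\begin{remark}
Rigidity of intermediate extensions plays a central role in \cite{CS,KS2}. In particular, it is the hypothesis under which quiver Grassmannians of $S$-modules are desingularized in \cite{KS2}. By Corollary~\ref{cor:rigid}, Theorems~\ref{thm:main} and~\ref{thm:supports} say exactly when this hypothesis holds for all $S$-modules of a given dimension vector, or with support in a given set.
\end{remark}

In the examples, $\epsilon_x$ denotes the dimension vector of the simple module at a frozen vertex $x$. It is dominant, and \eqref{eq:euler} gives
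\[
\eu{\epsilon_x}{\gamma}=\gamma_x-\gamma_{x^-},\qquad\eu{\gamma}{\epsilon_x}=\gamma_x-\gamma_{x^+}.
\]

\begin{example}
Let $Q$ be of type $\bA_2$. There is one frozen vertex of each height, so we identify the frozen vertices with $\bZ$. Then $x\prec y$ means $y=x+1$, and the arrows of $\Delta$ are $n\to n-2$ and $n\to n-3$. The supports treated in \cite{LP,KS2} are the subsets of $2\bZ$ and of $1+2\bZ$. Corollary~\ref{cor:orthogonal} allows any set without two consecutive integers. The complete answer is that \emph{$W$ is orbital if and only if its support $\Si$ contains no subset $\{n,n+1,n+3\}$ or $\{n,n+2,n+3\}$.}

Indeed, suppose that $n,n+3\in\Si$. Let $\gamma$ be the dominant vector equal to $1$ along the path $(i,n+3)\to(i,n+2)\to(j,n+1)\to(j,n)$ joining them, and to $0$ elsewhere. Then $\eu{\gamma}{\epsilon_{n+1}}=\eu{\epsilon_{n+2}}{\gamma}=-1$. So the condition is necessary, by (E2). The first of the two subsets is the counterexample of \cite{LP}.

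Conversely, assume the condition, and let $n,n+1\in\Si$. Then $n-2,n+3\notin\Si$. So an arrow from $\supp I_n$ to $\supp P_{n+1}$ can only be $n\to n-3$, $n+2\to n-1$ or $n+4\to n+1$. In the first case $n-3\in\supp P_{n+1}$ forces $n-1\in\Si$, and in the third case $n+4\in\supp I_n$ forces $n+2\in\Si$. In all three cases $\Si$ has an element strictly between the two ends of the arrow, which is excluded. Hence $F(I_n,P_{n+1})=0$, and Proposition~\ref{prop:generators} shows that $W$ is orbital.
\end{example}

\begin{example}
Let $Q$ be of type $\bA_3$ with middle vertex $2$, and choose $\varepsilon$ so that
\[
y=(2,5),\qquad x=(2,3),\qquad z=(1,0),\qquad z'=(3,0)
\]
are frozen. For $\Si=\{y,x,z,z'\}$, the algebra $B$ is the path algebra of the quiver of type $\bD_4$ with arrows $y\to x$, $x\to z$ and $x\to z'$. So there are always finitely many orbits. We claim that \emph{a space $W$ with support $\Si$ is orbital if and only if $w_x=1$.}

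If $w_x=1$, a module $M$ of dimension vector $w$ is determined by the ranks of its three maps. These are the entries of $[M]$ at $y^-$, $z^+$ and $(z')^+$, so $W$ is orbital. Now let $\gamma$ have entry $2$ at $x^-=(2,2)$, entry $1$ at
\[
y,\quad x,\quad z,\quad z',\quad(2,4),\quad(1,3),\quad(3,3),\quad(1,1),\quad(3,1),
\]
and entry $0$ elsewhere. Then $m_u(\gamma)=0$ for all frozen $u$, and $\eu{\epsilon_x}{\gamma}=-1$. So (E2) fails as soon as $w_x\ge2$.

For the smaller set $\{y,x,z\}$, the only pair related by $\prec$ is $x\prec y$, and $P_y$ is injective. This set satisfies the conditions of Theorem~\ref{thm:supports} without being orthogonal.
\end{example}

%--------------------------------------------------------------------------
\section{Standard modules of quantum loop algebras}\label{sec4}

Let $Q$ be Dynkin, and assume that $q\in\bC^*$ is not a root of unity. For a frozen vertex $x=(i,n)$, write $Y_x$ for the variable $Y_{i,q^n}$ of the theory of $q$-characters. A monomial $\pi$ in these variables labels a standard module $\mathsf M(\pi)$ and a simple module $\mathsf L(\pi)$ over $U_q(L\g)$. For a dominant vector $\gamma$, put
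\[
\pi(\gamma)=\prod_xY_x^{m_x(\gamma)}.
\]
By descending induction on the height, $\gamma$ is determined by $\pi(\gamma)$ and its framing. We also put $Y^W=\prod_xY_x^{w_x}$, and $\pi_N=\pi([N])$ for an $S$-module $N$.

We use the following results of Nakajima \cite[\S8]{N2}, in the form recalled in \cite[\S4]{LP}. Every composition factor of $\mathsf M(Y^W)$ is of the form $\mathsf L(\pi(\gamma))$, where $\gamma$ is dominant with framing $w$. For two such vectors $\gamma$ and $\gamma'$, the multiplicity of $\mathsf L(\pi(\gamma))$ in $\mathsf M(\pi(\gamma'))$ is the total dimension of the local intersection cohomology of the closure of the stratum $\gamma$ at a point of the stratum $\gamma'$.

\begin{theorem}
Let $W$ have support $\Si$. The map $N\mapsto\mathsf L(\pi_N)$ sends the set of isomorphism classes of $B_\Si$-modules of dimension vector $w$ onto the set of isomorphism classes of composition factors of $\mathsf M(Y^W)$. It is a bijection if and only if {\rm(E1)}, {\rm(E2)} and {\rm(E3)} hold. In that case, for all $N,N'\in\rep_w(B_\Si)$,
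\[
[\mathsf M(\pi_{N'}):\mathsf L(\pi_N)]=\sum_i\dim\cH^i\big(IC(\overline{\cO_N})\big)_{N'},
\]
where $\cO_N$ is the $G_W$-orbit of $N$.
\end{theorem}

\begin{proof}
The monomial $Y^W$ corresponds to the stratum consisting of the semisimple module. As $\Delta_\Si$ has no oriented cycle, this point lies in the closure of every orbit, and hence of every stratum. An intersection cohomology complex with constant coefficients has a non-zero stalk at each point of its support. So by Lemma~\ref{lem:strata}, the composition factors of $\mathsf M(Y^W)$ are exactly the modules $\mathsf L(\pi_N)$. Two modules $N$ give the same factor if and only if they lie in the same stratum. The remaining assertions follow from Theorem~\ref{thm:main} and Nakajima's formula.
\end{proof}

%--------------------------------------------------------------------------
\end{document}
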